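# One-Neighbor Strategies and Rational Sequential Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

Dasaratha and He state that, on a random network with Gaussian signals, rational agents are at least as accurate as agents who use only their own signal and their most recent neighbor's action. We give an elementary proof that places one scalar recursion between the two error probabilities. For strategies that treat the states symmetrically, the proof is a direct calculation. Asymmetric strategies, for which the original garbling argument fails, require two further short arguments. The result holds for every link probability, signal variance, and number of agents.

## 1 Introduction

People who learn from each other often cannot tell how much of what they see comes from a common source. A rational agent must account for this overlap, which makes her accuracy hard to compute. A natural benchmark is a society in which everyone listens to a single neighbor. Does a rational society always do at least as well?

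Dasaratha and He (2021), henceforth DH, use such a benchmark to interpret an experiment on network density. Their main findings are empirical. Their one formal theorem, Claim 1 of their Appendix A.1, answers the question affirmatively for every profile of one-neighbor strategies. That theorem is our subject.

The proof in DH garbles a more accurate action to reproduce a less accurate one. This is possible when each action has a state-independent error rate of at most one half, but not in general. An agent who chooses action 1 only after a very high signal is often wrong, yet her choice of 1 is stronger evidence than any garbling of the first rational agent's action. The gap is substantive: the argument uses no property of the signals, and the conclusion is false for some symmetric non-Gaussian signals (Appendix B.1).

In this work, we compare both societies with an explicit sequence of numbers. One threshold rule shows that rational errors lie below the sequence. To show that one-neighbor errors lie above it, we bound the error of each action under all priors at once. The tools are one-variable calculus and Jensen's inequality.

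For symmetric strategies, our proof needs no garbling and no comparison of information structures. For arbitrary strategies it is longer than the argument printed in DH, so we do not improve on the length of that text. It is, however, the only complete proof of the full statement that we know.

### 1.1 Related Literature

Bounding a rational agent's payoff by letting her improve on one neighbor is the method of Acemoglu, Dahleh, Lobel, and Ozdaglar (2011) and Lobel and Sadler (2015). DH apply it to the most recent neighbor, and our bound for rational agents follows them.

When all links are present, one-neighbor strategies form a tandem detection network. Papastavrou and Athans (1992) study myopic rules in such networks. Swaszek (1993) gives recursions for thresholds and errors under symmetric noise, which Tarighati and Jaldén (2014) use as the optimal one-bit benchmark. We claim no novelty for the recursion or its optimality in that case. A random network adds the difficulty that each action is a mixture over neighbors of different quality.

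Several ingredients are familiar from information theory. The Bhattacharyya coefficient is a classical tool for bounding error probabilities (Kailath, 1967), and our operation $\star$ is Helstrom's (1976) error formula for two pure quantum states. Changing coordinates so that Jensen's inequality makes the symmetric channel extremal is the pattern of Wyner and Ziv (1973) and Sutskover, Shamai, and Ziv (2005). The monotonicity of the function $M$ below appears in Seo et al. (2019, Corollary 1). We prove everything that we use.

## 2 Theoretical Framework

### 2.1 Model

A state $\omega$ is uniform on $\{0,1\}$. Agents $i=1,2,\dots$ act in turn, each trying to match it with a binary action. Given $\omega$, their private signals $s_i$ are independent with law $\mathcal N(2\omega-1,\sigma^2)$.

Each agent is linked to each earlier agent with probability $q\in(0,1]$. Links are independent of each other, the state, and the signals. An agent knows who her neighbors are and sees their actions. Let $J_i$ be the most recent neighbor of $i$, with $J_i=0$ if she has none. DH take $q=3/4$, $\sigma=2$, and 40 agents.

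### 2.2 Rational and Constrained Behavior

Write $a_i'$ for the action of $i$ in a perfect Bayesian equilibrium. A *constrained strategy* selects an action, possibly at random, using only $s_i$, the index $J_i$, and the action of agent $J_i$ if there is one. This class contains that of DH, who do not allow dependence on the index. Write $a_i$ for the action of $i$ under an arbitrary constrained profile.

The *Bayes error* of an observation at prior $p$ is the smallest error probability of a guess based on it when state 0 has probability $p$. When we vary $p$, strategies stay fixed, and so do all distributions conditional on the state.

Let $r(p)$ be the Bayes error of one private signal. Define

$$
F(p)=(1-q)p+q\,r(p),\qquad e_0=\tfrac12,\qquad e_1=r(\tfrac12),\qquad e_{i+1}=F(e_i)\quad(i\ge1).
$$

Since $0<r(p)\le p$ for $0<p\le\frac12$, we have $0<e_{i+1}\le e_i\le e_1$ for $i\ge1$.

## 3 Results

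**Claim 1.** *For every $q\in(0,1]$, every $\sigma>0$, every constrained profile, and every $i\ge1$,*

$$
\mathbb P[a_i'\ne\omega]\;\le\;e_i\;\le\;\mathbb P[a_i\ne\omega].
$$

*One constrained profile attains $e_i$ for all $i$ simultaneously.*

In particular $\mathbb P[a_i'=\omega]\ge\mathbb P[a_i=\omega]$, which is the theorem of DH. The proof is in Appendix A.

The recursion has two consequences at $q=3/4$ and $\sigma=2$, both checked in Appendix B.2.

**(1) Reported lower bounds.** No constrained profile gives any of the first 40 agents an accuracy above $0.941$. The values $0.9685$ to $0.9746$ in Table 3 of DH therefore cannot be accuracies of constrained strategies. We do not determine whether rational agents reach those values.

**(2) Gains from social learning.** Rational agents 33 through 40 have accuracy above $0.85$. Their gain over the autarky accuracy of about $0.6915$ is more than half of the largest possible gain. So DH's conclusion that a sparser network cannot double the rational gain remains valid.

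## 4 Concluding Discussion

With Gaussian signals, a planner restricted to one-neighbor strategies gains nothing by biasing early actions to inform later agents. The best profile is the myopic one, and equilibrium does at least as well. The example in Appendix B.1 shows that this depends on the signal distribution. We leave open how much rational agents gain from their remaining neighbors.

# Appendix

## A Proof of Claim 1

Write $\mathbb P_0,\mathbb P_1$ for probabilities conditional on the state. The log-likelihood ratio $L=2s/\sigma^2$ of a signal has density $e^{-x/2}k(x)$ in state 0 and $e^{x/2}k(x)$ in state 1, where $k(x)$ is proportional to $e^{-\sigma^2x^2/8}$.

By symmetry, $r(p)=r(1-p)$. For $0<p\le\frac12$, put

$$
t=\frac{1-p}{p},\qquad \lambda=\log t,\qquad A=\mathbb P_0[L<-\lambda],\qquad B=\mathbb P_1[L<-\lambda].
$$

Note that $0<B\le A<1$. The best guess is 1 unless $L<-\lambda$. Since this threshold is optimal, the terms from moving it cancel on differentiation, and

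$$
r(p)=p(1-A)+(1-p)B,\qquad r'(p)=1-A-B=\int_0^\lambda 2\cosh(x/2)\,k(x)\,dx\ge0. \tag{1}
$$

The index $J_{i+1}$ equals $i$ with probability $q$ and is otherwise distributed as $J_i$. So for any sequence $(x_j)$,

$$
\mathbb E\,x_{J_1}=x_0,\qquad \mathbb E\,x_{J_{i+1}}=(1-q)\,\mathbb E\,x_{J_i}+q\,x_i. \tag{2}
$$

In particular, $e_i=\mathbb E\,r(e_{J_i})$. We also use that $J_i$ is independent of the state, the signals, and all earlier actions.

### A.1 Performance of Rational Agents

We show $\mathbb P[a_i'\ne\omega]\le e_i$ by induction. If $J_i=0$, agent $i$ can follow her signal, with error $r(e_0)$. If $J_i=j\ge1$, she can copy $j$ unless her own log-likelihood ratio against $j$'s action exceeds $\log((1-e_j)/e_j)$.

Evaluate $A$ and $B$ at $p=e_j$. In either state, this rule reverses a wrong action with probability $A$ and a correct action with probability $B$. If $j$ errs with probability $x\le e_j$, then by (1) the rule errs with probability

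$$
x(1-A)+(1-x)B\;\le\; e_j(1-A)+(1-e_j)B\;=\;r(e_j).
$$

Her equilibrium strategy does at least as well, so her error is at most $\mathbb E\,r(e_{J_i})=e_i$. If everyone uses this rule, the same induction holds with equality. This gives the last sentence of Claim 1. ∎

### A.2 Performance of Constrained Agents

For profiles that treat the states symmetrically, the remaining inequality is immediate. Each $a_j$ then has a state-independent error rate $x_j$, so the posterior after seeing it is $x_j$ or $1-x_j$. Suppose $x_j\in[e_j,1-e_j]$ for $j<i$. Any guess from $(a_j,s_i)$ errs with probability at least $r(x_j)\ge r(e_j)$. Applying this to $a_i$ and $1-a_i$ and averaging over $J_i$ gives $x_i\in[e_i,1-e_i]$.

For general profiles we strengthen the induction hypothesis to cover all priors. Let $h(p)=2\sqrt{p(1-p)}$, which maps $[0,\frac12]$ increasingly onto $[0,1]$. For $p\in(0,1)$ and $e\in(0,\frac12]$, define $p\star e\in(0,\frac12]$ by

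$$
h(p\star e)=h(p)\,h(e).
$$

Then $p\star e\le e$, $\ \frac12\star e=e$, and $r(p\star\frac12)=r(p)$. We will show that $a_i$ has Bayes error at least $p\star e_i$ at every prior $p$. The next claim contains all that we need about Gaussian signals.

**Claim 2.**

*(a) $r=\rho\circ h$ for an increasing convex function $\rho$ on $[0,1]$.*

*(b) For $p\in(0,1)$ and $0<e\le e_1$, we have $r(p)\ge p\star e_1$ and $F(p\star e)\ge p\star F(e)$.*

*Proof.* (a) By symmetry and continuity, it suffices to consider $0<p<\frac12$. There $h'(p)=2\sinh(\lambda/2)$, so (1) gives

$$
\frac{dr}{dh}=\frac{\int_0^\lambda 2k(x)\cosh(x/2)\,dx}{\int_0^\lambda\cosh(x/2)\,dx}.
$$

This is a weighted average over $[0,\lambda]$ of the positive decreasing function $2k$. It rises as $\lambda$ falls, that is, as $h$ rises.

(b) For $\theta\in\{q,1\}$ and $0<p\le\frac12$, set $\alpha=\theta A$, $\beta=\theta B$, and

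$$
F_\theta(p)=(1-\theta)p+\theta r(p)=p(1-\alpha)+(1-p)\beta .
$$

Thus $F_q=F$ and $F_1=r$. We show that $h(F_\theta(p))/h(p)$ is nonincreasing in $p$ on $(0,e_1]$, and on all of $(0,\frac12]$ when $\theta=1$. Its square is

$$
(1-\alpha)(1-\beta)+\alpha\beta+\frac{\alpha(1-\alpha)}{t}+t\beta(1-\beta).
$$

By (1), $F_\theta'=1-\alpha-\beta$, so we may differentiate with $\alpha$ and $\beta$ held fixed. The derivative in $t$ is $\beta(1-\beta)-\alpha(1-\alpha)/t^2$. Since $t$ decreases in $p$, we need this to be nonnegative, which means

$$
\frac{t(1-\beta)}{1-\alpha}\;\ge\;\frac{A}{tB}. \tag{3}
$$

Consider the posterior odds of state 1 given that it is the best guess, starting from prior log-odds $\mu$:

$$
M(\mu)=e^{\mu}\,\frac{\mathbb P_1[L>-\mu]}{\mathbb P_0[L>-\mu]}
=\frac{\int_0^\infty e^{v}\,e^{-v/2}k(v-\mu)\,dv}{\int_0^\infty e^{-v/2}k(v-\mu)\,dv}.
$$

This is the mean of $e^v$ under a density proportional to $e^{\sigma^2\mu v/4}$ times a fixed function of $v$. Hence $M'(\mu)=\frac{\sigma^2}{4}\operatorname{Cov}(v,e^v)>0$.

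The right side of (3) is $M(-\lambda)$, which is at most $M(0)=(1-e_1)/e_1$. The left side is at least $M(0)$ in both cases:

- If $\theta=1$, it equals $M(\lambda)$.
- If $p\le e_1$, it is at least $t\ge(1-e_1)/e_1$, because $\beta\le\alpha$.

This proves the monotonicity.

Now take any $p\in(0,1)$ and any $e$ in the interval of monotonicity. Comparing the ratio at $p\star e\le e$ with its value at $e$ gives

$$
h(F_\theta(p\star e))\ge h(p)\,h(F_\theta(e)).
$$

All values of $F_\theta$ here lie in $(0,\frac12]$, so $F_\theta(p\star e)\ge p\star F_\theta(e)$. The choices $(\theta,e)=(1,\frac12)$ and $\theta=q$ give the two assertions. ∎

The following claim replaces the garbling step.

**Claim 3.** *Let $a$ be a binary observation whose Bayes error is at least $p\star e$ at every prior $p\in(0,1)$. Let $s$ be a private signal, independent of $a$ given the state. Then $(a,s)$ has Bayes error at least $r(p\star e)$ at every prior $p\in(0,1)$.*

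*Proof.* Let $U$ be the posterior probability of state 0 after seeing $a$. At any prior $p$, Bayes' rule gives

$$
\mathbb E\,h(U)=h(p)\,b,\qquad\text{where } b=\sum_{y=0,1}\sqrt{\mathbb P_0[a=y]\,\mathbb P_1[a=y]}.
$$

We first show $b\ge h(e)$. We may assume the four probabilities in $b$ are positive: flipping $a$ with a small independent probability preserves the hypothesis and changes $b$ continuously.

Choose the prior $p$ at which the two possible posterior odds multiply to one. The two posteriors are then $u$ and $1-u$ for some $u\le\frac12$, and the Bayes error is $u$. Hence

$$
h(p)\,b=h(u)\ge h(p\star e)=h(p)\,h(e),
$$

so $b\ge h(e)$.

Since $b$ does not depend on the prior, Claim 2(a) and Jensen's inequality show that at every prior $p$ the Bayes error of $(a,s)$ is

$$
\mathbb E\,r(U)=\mathbb E\,\rho(h(U))\ge\rho\big(h(p)\,b\big)\ge\rho\big(h(p)\,h(e)\big)=r(p\star e).\qquad∎
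$$

*Proof of the second inequality in Claim 1.* Let $G_i(p)=\mathbb E\,r(p\star e_{J_i})$. We first check that $G_i(p)\ge p\star e_i$. By Claim 2(b), $G_1(p)=r(p)\ge p\star e_1$. By (2), induction, and Claim 2(b) again,

$$
G_{i+1}(p)=(1-q)\,G_i(p)+q\,r(p\star e_i)\;\ge\;F(p\star e_i)\;\ge\;p\star e_{i+1}.
$$

Now suppose that each $a_j$ with $1\le j<i$ has Bayes error at least $p\star e_j$ at every prior. Given $J_i=j\ge1$, any guess based on $a_i$ is a possibly randomized guess based on $(a_j,s_i)$. By Claim 3, it errs with probability at least $r(p\star e_j)$. Given $J_i=0$, it errs with probability at least $r(p)=r(p\star e_0)$.

Averaging over $J_i$, the Bayes error of $a_i$ is at least $G_i(p)\ge p\star e_i$. This completes the induction. Taking $p=\frac12$ gives $\mathbb P[a_i\ne\omega]\ge e_i$. ∎

## B Relegated Calculations

Nothing in this appendix is needed for Claim 1.

### B.1 Non-Gaussian Signals

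Let each signal consist of a binary report of the state together with its error rate. The rate is $0$, $\frac14$, or $\frac9{20}$ with equal probabilities, independently of the state.

In equilibrium, agent 1 follows her report and errs with probability $\frac7{30}$ in each state. Since $\frac7{30}<\frac14$, agent 2 copies her when they are linked, unless her own rate is $0$. Her error when linked is $\frac23\cdot\frac7{30}=\frac7{45}$.

Suppose instead that agent 1 chooses 1 only when her report is 1 and its rate is at most $\frac14$. She then errs with probability $\frac5{12}$ in state 1 and $\frac1{12}$ in state 0. When linked, let agent 2 act as follows:

- At rate $0$, she follows her report and never errs.
- At rate $\frac14$, she chooses 1 exactly when her report or agent 1's action is 1. Her error is $\frac12\big(\frac5{12}\cdot\frac14+1-\frac{11}{12}\cdot\frac34\big)=\frac5{24}$.
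- At rate $\frac9{20}$, she copies agent 1. Her error is $\frac14$.

Her error when linked is $\frac{11}{72}<\frac7{45}$. When unlinked, she follows her report under both profiles. So for every $q>0$, constrained agent 2 is strictly more accurate than rational agent 2.

### B.2 The Experimental Parameters

Let $q=\frac34$ and $\sigma=2$, and let $\Phi$ be the standard normal distribution function. Then $e_1=\Phi(-\frac12)\approx0.3085$ and $e_{i+1}=e_i-\frac34g(e_i)$, where

$$
g(p)=p-r(p)=p\,\Phi(\tfrac12-\lambda)-(1-p)\,\Phi(-\tfrac12-\lambda).
$$

By (1), both $g$ and $F$ are increasing on $(0,\frac12]$. Normal tables give

$$
g(0.2)>0.013,\qquad g(0.15)>0.005,\qquad g(0.1)<0.0014.
$$

The first bound implies $e_{13}<0.2$, and the second then implies $e_{27}<0.15$. This proves consequence (2) of Section 3.

Since $e_1>0.1$ and $F$ is increasing, $e_{40}$ is at least the result of applying $F$ to $0.1$ thirty-nine times. The third bound therefore gives

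$$
e_{40}\ge0.1-39\cdot\tfrac34\cdot0.0014>0.059,
$$

which proves consequence (1).
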